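\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
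\DeclareMathOperator{\Sp}{Sp}

\title[Representation equivalence and $p$-spectrum in rank one]{Representation equivalence and $p$-spectrum of locally symmetric spaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret, Miatello and Rossetti proved that two compact space forms of nonpositive curvature are $q$-isospectral for all $q\le p$ if and only if their groups are $\tau_q$-equivalent for all $q\le p$. We consider the question on every symmetric space of negative curvature, one degree at a time. For an arbitrary homogeneous bundle, we characterize both isospectrality and equivalence in terms of closed geodesics.

For real and complex hyperbolic manifolds we then find exactly the degrees in which $p$-isospectrality implies $\tau_p$-equivalence. In real dimension $n$ they are all $p\neq n/2$. In complex dimension $2$ they are all $p$, and in complex dimension $n\ge3$ they are $0,1,2n-1,2n$. For each $n\geq3$ we construct compact ball quotients that are isospectral in every degree but not on forms of type $(2,0)$. For quaternionic hyperbolic manifolds the implication holds for $p\le1$ and fails for each even $p$ with $2\le p<n$.
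\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a symmetric space of negative curvature, that is, one of the hyperbolic spaces $H^n_\R$, $H^n_\C$, $H^n_\Hq$ ($n\ge2$) or $H^2_{\mathbb O}$. We take for $G$ the group of holomorphic isometries if $X=H^n_\C$, and the full isometry group otherwise. By a \emph{lattice} we always mean a discrete cocompact subgroup $\G$ of $G$ acting freely on $X$. We write $n_\G(\pi)$ for the multiplicity of $\pi\in\widehat G$ in $L^2(\G\ba G)$.

A finite dimensional unitary representation $\tau$ of $K$ defines a vector bundle over $\G\ba X$, on which the Casimir element induces a Laplace operator $\Delta_{\tau,\G}$. Two quotients are \emph{$\tau$-isospectral} if these operators have the same spectrum. Following Pesce \cite{Pe}, two lattices are \emph{$\tau$-equivalent} if $n_{\G_1}(\pi)=n_{\G_2}(\pi)$ whenever $\operatorname{Hom}_K(\tau,\pi)\neq0$. For the $p$-th exterior power $\tau_p$ of the complexified isotropy representation one obtains the Hodge-Laplace operator on $p$-forms, and one speaks of \emph{$p$-isospectrality}.

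Equivalence always implies isospectrality. Pesce proved the converse for $p=0$. In constant nonpositive curvature, Lauret, Miatello and Rossetti \cite[Thm.~1.5]{LMR} proved that, for each $p$,
\begin{equation}\label{eq:LMR}
\text{$q$-isospectral for all $q\le p$}\iff\text{$\tau_q$-equivalent for all $q\le p$}.
\end{equation}
They showed that a single degree is not enough for flat manifolds, and they expected hyperbolic examples of the same kind. Lauret and Miatello \cite{LM} later obtained the converse on the compact duals of our spaces for infinitely many irreducible $\tau$, among them many constituents of $\tau_p$. On the noncompact side, Kelmer \cite{Ke} and Bhagwat, Mondal and Sachdeva \cite{BMS} proved strong multiplicity one theorems. Bartel and Page \cite{BP} found hyperbolic $3$-orbifolds that are isospectral in all degrees without being representation equivalent, and others that are $0$-isospectral but not $1$-isospectral. These results do not decide whether $p$-isospectrality implies $\tau_p$-equivalence, nor whether \eqref{eq:LMR} survives when the curvature is not constant.

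Our starting point is a description of both notions by closed geodesics. Let $M\subset K$ be the stabilizer of a unit tangent vector. An element $\g\neq1$ of $\G$ has a length $\ell(\g)$, a primitive length $\ell_0(\g)$, a holonomy $m_\g\in M$ and a discriminant $D(\g)>0$ (see Section~\ref{sec:prelim}). For a representation $\eta$ of $M$ we consider the function
\begin{equation}\label{eq:L}
L_\G(\eta,\ell)=\sum_{[\g]:\,\ell(\g)=\ell}\frac{\ell_0(\g)\,\tr\eta(m_\g)}{D(\g)}\qquad(\ell>0),
\end{equation}
where $[\g]$ runs over conjugacy classes of $\G$. Write $\tau|_M=\bigoplus_c\tau^c$, where the Casimir element of $M$ acts on $\tau^c$ by the scalar $c$.

\begin{thm}\label{thm:general}
Let $\G_1,\G_2$ be lattices in $G$ and let $\tau$ be any finite dimensional unitary representation of $K$.
\begin{enumerate}
\item[(i)] The quotients are $\tau$-isospectral if and only if they have the same volume and $L_{\G_1}(\tau^c,\cdot)=L_{\G_2}(\tau^c,\cdot)$ for every $c$.
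\item[(ii)] The lattices are $\tau$-equivalent if and only if the quotients have the same volume and $L_{\G_1}(\sigma,\cdot)=L_{\G_2}(\sigma,\cdot)$ for every irreducible $\sigma\subset\tau|_M$.
\end{enumerate}
In particular, the two notions agree if inequivalent constituents of $\tau|_M$ have different Casimir eigenvalues.
\end{thm}

The functions \eqref{eq:L} go back to Gangolli \cite{Ga} for trivial $\eta$. Up to normalization they are the $\sigma$-length spectra of \cite{Ke}, and for connected $G$ part (ii) is close to what one gets by combining \cite{Ke} and \cite{BMS}. The point of (i) is that one spectrum separates the different values of $c$. In constant negative curvature this removes the interval of degrees from \eqref{eq:LMR}, contrary to what the flat examples suggest.

\begin{thm}\label{thm:real}
Let $X=H^n_\R$. Then $p$-isospectrality implies $\tau_p$-equivalence if $p\ne n/2$, and also if $p=n/2$ and both manifolds are orientable. For every even $n$ the implication fails in degree $n/2$ for some pair of nonorientable manifolds.
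\end{thm}

The exception comes from a phenomenon found by Gordon and Rossetti \cite{GR}, who gave examples among hyperbolic surfaces. Our main results concern the remaining spaces, which behave quite differently. There $\tau_p\simeq\tau_{\dim X-p}$, so it is enough to consider $p\le\frac12\dim X$.

\begin{thm}\label{thm:complex}
Let $X=H^n_\C$ and $0\le p\le n$.
\begin{enumerate}
\item[(i)] Two $p$-isospectral quotients are $q$-isospectral for every $q\le p$.
\item[(ii)] If $p\le1$ or $n=2$, then $p$-isospectrality implies $\tau_p$-equivalence.
\item[(iii)] If $n\ge3$, there are two lattices whose quotients are isospectral in all degrees and which are not $\tau_q$-equivalent for any $2\le q\le 2n-2$. The two quotients have different spectra on forms of type $(2,0)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:quat}
\textup{(i)} On $H^n_\Hq$, $p$-isospectrality implies $\tau_p$-equivalence for $p\le1$. The same is true on $H^2_\Hq$ for $p\le2$ and on $H^2_{\mathbb O}$ for $p\le4$.

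\textup{(ii)} Let $X=H^n_\Hq$ and let $p$ be even, $2\le p<n$. There are two lattices that are $\tau_q$-equivalent for every $q<p$ and have $p$-isospectral quotients, but are not $\tau_p$-equivalent.
\end{thm}

\begin{coro}
The equivalence \eqref{eq:LMR} holds for all $p$ on $H^2_\C$. On $H^n_\C$ and $H^n_\Hq$ with $n\ge3$, it holds for $p\le1$ and fails for $p=2$.
\end{coro}

Thus the answer is complete for real and complex hyperbolic manifolds. For $H^n_\Hq$, $n\geq 3$, we determine the first degree in which the implication fails. We do not settle the quaternionic and octonionic degrees that are missing from Theorem~\ref{thm:quat}.

The examples are pairs of index two subgroups of an arithmetic lattice. We impose congruence conditions under which the contributions to $L_{\G_1}-L_{\G_2}$ cancel, except for geodesics with certain holonomies of finite order. These come with opposite weights in pairs whose holonomies are conjugate as orthogonal transformations, but not in $M$. The cancellation is an instance of endoscopy, in the sense of Labesse and Langlands \cite{LL} and Kottwitz \cite{Ko}. Its relevance to isospectrality was pointed out by Rajan \cite{Ra}, and it also underlies \cite{BP}. We compare the orbital integrals directly, so neither the transfer theorem nor the fundamental lemma is needed.

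\section{General setting and preliminaries}\label{sec:prelim}

\subsection{Closed geodesics}
Let $G=ANK$ be an Iwasawa decomposition, $A=\{a_u:u\in\R\}$, so that $M$ is the centralizer of $A$ in $K$. We have $\mathfrak n=\fv\oplus\fz$, where $\Ad(a_u)$ acts by $e^u$ on $\fv$ and by $e^{2u}$ on $\fz$, and $\fz=0$ in the real case. Put $\rho=\frac12\dim\fv+\dim\fz$. We scale the Killing form so that $u\mapsto a_uK$ has unit speed, and we use its restriction to define the Casimir element of $M$, with eigenvalue $c(\sigma)\ge0$ on $\sigma\in\widehat M$. The Haar measure is $du\,dn\,dk$, with $K$ of mass one. As $M$-modules,
\begin{equation}\label{eq:taup}
\tau_p\simeq\ext^p(\R\oplus\fv\oplus\fz)_\C .
\end{equation}

Each $\g\ne1$ in a lattice $\G$ is conjugate in $G$ to $m_\g a_{\ell(\g)}$, with $\ell(\g)>0$ and $m_\g\in M$ unique up to conjugacy. Its centralizer in $\G$ is cyclic, and $\ell_0(\g)$ is the length of a generator. Finally,
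$$
D(\g)=e^{\rho\ell(\g)}\,\bigl|\det\bigl(1-\Ad(m_\g a_{\ell(\g)})^{-1}|_{\mathfrak n}\bigr)\bigr|.
$$

\begin{lemma}\label{lem:index2}
Let $\theta,\ep:\G\to\{\pm1\}$ be characters with $\theta\neq1,\ep$. The lattices $\G_1=\ker\theta$ and $\G_2=\ker\theta\ep$ have the same covolume, and
$$
L_{\G_1}(\eta,\ell)-L_{\G_2}(\eta,\ell)=2\sum_{[\g]\subset\G:\ \ell(\g)=\ell,\ \ep(\g)=-1}\theta(\g)\,\frac{\ell_0(\g)\tr\eta(m_\g)}{D(\g)} .
$$
\end{lemma}

\begin{proof}
Both subgroups have index two. A class of $\G$ contained in $\G_1$ either splits into two classes with the same $\ell_0$, or remains one class and has $\ell_0$ doubled. Hence $L_{\G_1}$ is the sum \eqref{eq:L} for $\G$ with the extra factor $1+\theta(\g)$. For $\G_2$ the factor is $1+\theta\ep(\g)$.
\end{proof}

\subsection{The trace formula}
For $f\in C_c^\infty(G)$ invariant under conjugation by $K$, put $F_f(ma_u)=e^{\rho u}\int_Nf(ma_un)\,dn$. The Selberg trace formula (see \cite{Wa}) reads
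\begin{equation}\label{eq:STF}
\sum_{\pi\in\widehat G}n_\G(\pi)\tr\pi(f)=\vol(\G\ba X)f(1)+\sum_{[\g]\ne1}\frac{\ell_0(\g)}{D(\g)}F_f(m_\g a_{\ell(\g)}).
\end{equation}
The terms on the right come from integrating over $A\ba G=NK$ and making the substitution $n\mapsto(ma)^{-1}n^{-1}man$, so connectedness of $G$ plays no role.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) We first recall the standard formula for the heat trace. Let $H_t:G\to\operatorname{End}(V_\tau)$ be the heat kernel. Because of its Gaussian decay, $\tr e^{-t\Delta_{\tau,\G}}$ equals the right side of \eqref{eq:STF} for $f=\tr H_t$. If $v\in\tau^c$ and $\nu\in\R$, the section $a_unk\mapsto e^{(\rho+i\nu)u}\tau(k)^{-1}v$ has Laplace eigenvalue $\nu^2+\rho^2-c$. Integrating it against $H_t$ gives
$$
\int_\R e^{(\rho+i\nu)u}\int_NH_t(a_un)v\,dn\,du=e^{-t(\nu^2+\rho^2-c)}v .
$$
By Fourier inversion,
$$
\tr e^{-t\Delta_{\tau,\G}}=\vol(\G\ba X)\tr H_t(1)+\frac{e^{-\rho^2t}}{\sqrt{4\pi t}}\sum_{\ell}\sum_c L_\G(\tau^c,\ell)\,e^{ct}e^{-\ell^2/4t}.
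$$
This shows that the stated conditions are sufficient.

Conversely, assume $\tau$-isospectrality. The volumes agree by Weyl's law. Thus the differences $b_c(\ell)=L_{\G_1}(\tau^c,\ell)-L_{\G_2}(\tau^c,\ell)$ satisfy $\sum_{\ell,c}b_c(\ell)e^{ct}e^{-\ell^2/4t}=0$ for $t>0$. Suppose that they are not all zero, and let $\ell$ be the least length with some $b_c(\ell)\neq0$. The lengths are discrete and the series converges absolutely, so for some $\delta>0$
$$
\sum_cb_c(\ell)e^{ct}=O(e^{-\delta/t})\qquad(t\to0^+).
$$
The left side is entire and vanishes to infinite order at $0$, hence identically. This forces $b_c(\ell)=0$ for every $c$, a contradiction.

(ii) Let $e_\tau=\sum(\dim\tau')\overline{\tr\tau'}$, summed over the distinct irreducible $\tau'\subset\tau$, and let $\mathcal H=e_\tau*C_c^\infty(G)*e_\tau$. The spaces $\pi(e_\tau)H_\pi$ with $\operatorname{Hom}_K(\tau,\pi)\neq0$ are finite dimensional, irreducible and pairwise inequivalent $\mathcal H$-modules, and $\mathcal H$ annihilates the other $\pi$. Averaging $f\in\mathcal H$ under conjugation by $K$ does not affect traces. After averaging, $m\mapsto F_f(ma_u)$ is a class function in the span of the matrix coefficients of $\overline\tau|_M$. It is therefore a combination of the functions $\overline{\tr\sigma}$ with $\sigma\subset\tau|_M$.

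Assume the stated conditions. By \eqref{eq:STF}, every $f\in\mathcal H$ has the same trace on the two spaces $L^2(\G_i\ba G)$. On their direct sum $\mathcal H$ acts by compact operators, so its norm closure is the $C^*$-direct sum of the algebras $\operatorname{End}(\pi(e_\tau)H_\pi)$ for the $\pi$ that occur. Fix such a $\pi$. Choose $f\in\mathcal H$ with $\pi(f)=\pi(e_\tau)$, and $f_j\in\mathcal H$ converging in norm to the unit of the summand of $\pi$. The trace of $f_j*f$ on $L^2(\G_i\ba G)$ tends to $n_{\G_i}(\pi)\dim\pi(e_\tau)H_\pi$. Hence the multiplicities agree.

Conversely, assume $\tau$-equivalence. The quotients are then $\tau$-isospectral and have the same volume. Suppose that $L_{\G_1}(\sigma,\ell)\neq L_{\G_2}(\sigma,\ell)$ for some $\sigma\subset\tau|_M$, with $\ell$ least possible among all such $\sigma$. Let $\Pi$ be the projection of $V_\tau$ onto its $\sigma$-isotypic part. Take a smooth $\psi\ge0$ supported near $\ell$, with $\psi(\ell)>0$, and set
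$$
f(k_1a_uk_2)=\psi(u)\,\overline{\tr\bigl(\tau(k_1)\Pi\tau(k_2)\bigr)}\qquad(u\ge0).
$$
Since $\Pi$ commutes with $M$, this defines an element of $\mathcal H$ invariant under conjugation by $K$. Subtract the two trace formulas. The lengths below $\ell$ cancel by minimality. The distance from $eK$ to $a_unK$ is at least $u$, with equality only for $n=1$. So the lengths above $\ell$ do not appear if the support of $\psi$ is small. Moreover, as the support shrinks, a suitable positive multiple of $F_f(ma_\ell)$ tends to $\overline{\tr\sigma(m)}$ for all $m$. In the limit $L_{\G_1}(\sigma,\ell)=L_{\G_2}(\sigma,\ell)$, a contradiction.
\end{proof}

\section{Real case}

Here $M=\operatorname O(n-1)$ and $\tau_p|_M=\sigma_p\oplus\sigma_{p-1}$, where $\sigma_p=\ext^p\C^{n-1}$ is irreducible or zero.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We have $c(\sigma_p)=p(n-1-p)$, hence $c(\sigma_p)-c(\sigma_{p-1})=n-2p$. If $p\ne n/2$, Theorem~\ref{thm:general} applies at once. If $p=n/2$, then $\sigma_p\simeq\sigma_{p-1}\otimes\det$. For an orientable quotient, $L_\G(\sigma_p,\cdot)$ and $L_\G(\sigma_{p-1},\cdot)$ are thus both equal to $\frac12L_\G(\tau_p|_M,\cdot)$, and the same theorem applies. The last assertion is proved in the following example.
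\end{proof}

\begin{exam}
Let $n=2p$, let $F=\Q(\sqrt2)$ and let $F'$ be a totally real extension of $F$ of degree $p$. By strong approximation there is an integer $y$ of $F'$ such that $y>2$, all other conjugates of $y$ are as close to $0$ as we wish, $y\equiv2\pmod3$ and $y\equiv0\pmod5$. Let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=y$. As $y$ differs from its other conjugates, it generates $F'$, and $\lambda$ has degree $n$ over $F$.

The quadratic form $\operatorname{Tr}_{F'/F}(x\bar x)+u^2$ on $F'(\lambda)\oplus F$ has signature $(n,1)$ at one place of $F$ and is definite at the other. Its isometries that preserve $\cO_{F'}[\lambda]\oplus\cO_F$ and each sheet of the hyperboloid form a discrete cocompact subgroup $\Lambda$ of $G$. The element $\g=(\lambda,-1)\in\Lambda$ reverses orientation and has length $\ell=\log\lambda$. The number $\tr\sigma_{p-1}(m_\g)$ is close to the coefficient of $x^{p-1}$ in $(1-x)(1+x^2)^{p-1}$, so it is not zero. Every orientation reversing element of $\Lambda$ of length $\ell$ has the eigenvalues $\lambda$ and $-1$. It therefore has the same characteristic polynomial and holonomy as $\g$.

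The group $\Lambda'=\langle\g\rangle\Lambda(15)$ is torsion free. Indeed, let $g\equiv\g^k\pmod{15}$ have finite order. We have $\g^6\equiv1\pmod3$, and $\g$ has order $4$ modulo $5$. Since $\Lambda(3)$ and $\Lambda(5)$ are torsion free, $g^6=g^4=1$. Then $g^2=1$, so $k$ is even, and this gives $g^3=1$.

Choose a large prime $\mathfrak q$ of $F$ that splits completely in the field generated by the fourth roots of the eigenvalues of $\g$. Modulo $\mathfrak q$, the element $\g$ preserves an isotropic line. Let $\G\subset\Lambda'$ consist of the elements that act on this line by a square. Put $\theta=1$ if the square is a fourth power and $\theta=-1$ otherwise, and let $\ep$ be the orientation character. By strong approximation for the spin group, every nonzero square is attained on $\G\cap\Lambda(15)\subset\ker\ep$. Thus $\theta\ne1,\ep$.

We apply Lemma~\ref{lem:index2}. The character of $\sigma_p\oplus\sigma_{p-1}$ vanishes in determinant $-1$, so the quotients are $p$-isospectral, as also follows from \cite{GR}. For $\eta=\sigma_{p-1}$ and the length $\ell$, the sum is nonempty and all its terms have $\theta=1$ and the same sign. Hence the lattices are not $\tau_p$-equivalent.
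\end{exam}

\section{Complex, quaternionic and octonionic cases}\label{sec:positive}

From now on $r=n-1$. The decompositions used in this section are classical; see \cite{CP} for their role in the spectral theory of forms.

For $X=H^n_\C$ we have $M=\operatorname U(r)$, acting in the standard way on $\fv=\C^r$ and trivially on $\fz=\R$. For $a+b\le r$, let $\sigma_{a,b}$ be the irreducible representation on primitive forms of type $(a,b)$. Put $\eta_k=\bigoplus_{a+b=k}\sigma_{a,b}$, so that
\begin{equation}\label{eq:primitive}
\ext^k\fv_\C\simeq\eta_k\oplus\ext^{k-2}\fv_\C\qquad(0\le k\le r).
\end{equation}

\begin{lemma}\label{lem:complex}
For $p\le n$, the nonzero modules $\tau_p^c$ are positive multiples of the $\eta_k$ with $0\le k\le\min(p,r)$, and each such $k$ occurs.
\end{lemma}

\begin{proof}
In $\operatorname{SU}(n,1)$, the group $M$ corresponds to the matrices $\diag(u,u,B)$, acting on $\fv$ by $u^{-1}B$. Hence, up to a common factor, the weights $x_1,\dots,x_r$ of $\C^r$ satisfy $\langle x_i,x_j\rangle=\delta_{ij}+\frac12$. With $k=a+b$, the eigenvalue $c(\sigma_{a,b})$ is proportional to
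$$
a+b+\tfrac12(a-b)^2+a(r-a)+b(r-b)=\tfrac12k(2n-k),
$$
which is strictly increasing for $k\le r$. By \eqref{eq:taup}, $\tau_p|_M=\ext^p\fv_\C\oplus2\ext^{p-1}\fv_\C\oplus\ext^{p-2}\fv_\C$. The Lefschetz decomposition finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex} \textup{(i)} and \textup{(ii)}]
Part (i) follows from Lemma~\ref{lem:complex} and Theorem~\ref{thm:general}. In (ii), only $\eta_0$ and $\eta_1=\sigma_{1,0}\oplus\sigma_{0,1}$ occur. There is an element of $\operatorname{SU}(1,1)$ that inverts $A$ and commutes with $M$, so $\g^{-1}$ has holonomy $m_\g^{-1}$. Therefore $L_\G(\sigma_{1,0},\cdot)=L_\G(\sigma_{0,1},\cdot)=\frac12L_\G(\eta_1,\cdot)$, and Theorem~\ref{thm:general} applies.
\end{proof}

For $X=H^n_\Hq$ we have $M=(\Sp(r)\times\Sp(1))/\{\pm1\}$. The pair $(B,\phi)$ acts on $\fv=\Hq^r$ by $x\mapsto Bx\phi^{-1}$ and on $\fz=\operatorname{Im}\Hq$ by conjugation by $\phi$. Let $V=\C^{2r}$ be the standard representation of $\Sp(r)$, let $V_\lambda$ be the one with highest weight $\lambda$, and let $S^k$ be the irreducible representation of $\Sp(1)$ of dimension $k+1$. Then $\fv_\C=V\otimes S^1$ and $\fz_\C=S^2$. The irreducible $M$-modules are the $V_\lambda\otimes S^k$ with $k\equiv|\lambda|\pmod 2$. Since $\Sp(1)$ is embedded diagonally in $\Sp(1,1)$, we have, up to a common factor,
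\begin{equation}\label{eq:casH}
c(V_\lambda\otimes S^k)=\sum_j\lambda_j(\lambda_j+2r+2-2j)+\tfrac12k(k+2).
\end{equation}

\begin{lemma}\label{lem:quat}
Let $p\le r$. Every constituent $V_\lambda\otimes S^k$ of $\tau_p|_M$ has $|\lambda|\le p$. Those with $|\lambda|=p$ lie in $\ext^p\fv_\C$, and they all have the same Casimir eigenvalue.
\end{lemma}

\begin{proof}
Only the last assertion is not clear from \eqref{eq:taup}. By the Cauchy formula for $\ext^p(V\otimes S^1)$, if $|\lambda|=p$ then $\lambda$ has two columns, of lengths $a\ge b\ge0$, and $k=a-b$. Then \eqref{eq:casH} equals
$$
a(2r+2-a)+b(2r+4-b)+\tfrac12(a-b)(a-b+2)=(2r+3)p-\tfrac12p^2,
$$
which depends only on $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quat} \textup{(i)}]
We check that the Casimir eigenvalues are distinct. For $p\le1$ the possible constituents are $1$, $S^2$ and $V\otimes S^1$, with eigenvalues $0$, $4$ and $2r+\frac52$. For $r=1$ and $p=2$ we must add $V_{(2)}$ and $V\otimes S^3$, with eigenvalues $8$ and $\frac{21}2$.

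For $H^2_{\mathbb O}$ we have $M=\operatorname{Spin}(7)$. The weights of $\fv_\C$ are $(\pm\frac12,\pm\frac12,\pm\frac12)$, and those of $\fz_\C$ are $0$ and $\pm e_j$. A dominant sum $\mu$ of at most four distinct ones satisfies $\mu_1\le2$ and $|\mu|\le4$ if it is integral. Otherwise it satisfies $\mu_1\le\frac32$ or $|\mu|\le\frac72$. So $\mu$ is one of
\begin{gather*}
(0,0,0),\ (1,0,0),\ (1,1,0),\ (1,1,1),\ (2,0,0),\ (2,1,0),\ (2,1,1),\ (2,2,0),\\
\tfrac12(1,1,1),\ \tfrac12(3,1,1),\ \tfrac12(3,3,1),\ \tfrac12(3,3,3),\ \tfrac12(5,1,1).
\end{gather*}
The corresponding values of $\sum_j\mu_j(\mu_j+7-2j)$ are $0$, $6$, $10$, $12$, $14$, $18$, $20$, $24$, $\frac{21}4$, $\frac{49}4$, $\frac{69}4$, $\frac{81}4$, $\frac{85}4$.
\end{proof}

\section{Arithmetic examples}

We prove Theorem~\ref{thm:complex}~(iii) (\emph{case $\C$}) and Theorem~\ref{thm:quat}~(ii) (\emph{case $\Hq$}) together. Put $h=1$ in case $\C$ and $h=p-1$ in case $\Hq$, so that $1\le h<r$. We use strong approximation for simply connected simple groups that are noncompact at a real place \cite[Ch.~7]{PR}. We also use the local classification and the Hasse principle for hermitian forms over quadratic extensions and quaternion algebras \cite[Ch.~10]{Sc}.

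\subsection{The lattices}
For $1\le j\le r+1$ let $\zeta_j=\exp(2\pi i/2^{j+3})$. Set $E=\Q(\zeta_{r+1})$ and $F=E\cap\R$, so that $E=F(i)$. Let $v_0$ be the given real place of $F$, and let $w_0$ be the place above $2$, with uniformizer $\varpi$. We write $E^1$ for the elements of norm one, and $\omega_v$ for the character of $F_v^\times$ whose kernel is the group of norms from $E_v$. The discriminant of $E/F$ is generated by $(\zeta_{r+1}-\zeta_{r+1}^{-1})^2$. It is a unit at odd places and has valuation $2$ at $w_0$. As the residue field at $w_0$ is $\mathbb F_2$ and $\varpi^2\mid2$, we get
\begin{equation}\label{eq:omega}
\omega_{w_0}(1+2\cO_{w_0})=1,\qquad\omega_{w_0}(1+\varpi)=-1 .
\end{equation}

In case $\C$ put $\D=E$. In case $\Hq$ let $\D\supset E$ be the quaternion algebra over $F$ ramified at the real places, whose number is even, and at two odd places $w_1,w_2$ inert in $E$. Let $Z$ be the center of $\D$. Choose $\alpha\in F$ positive at $v_0$ and negative at the other real places. Let $\bG$ be the isometry group of the hermitian form $\Phi=\langle-\alpha,1,\dots,1\rangle$ on $\D^{n+1}$. It is $\operatorname U(n,1)$ or $\Sp(n,1)$ at $v_0$, and it is compact at the other real places. Characteristic polynomials are reduced ones over $Z$, of degree $n+1$ or $2n+2$.

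Let $\Xi\subset(E^1)^{r+1}$ be generated by $\zeta=(\zeta_1,\dots,\zeta_{r+1})$ and by $c_1,\dots,c_h$. Here $c_1=(\zeta_1^2,1,\dots,1)$ in case $\C$, while in case $\Hq$ the element $c_j$ has $-1$ in position $j$ and $1$ elsewhere. The group $\Xi$ is the direct product of these cyclic groups, so we can define characters by
$$
\ep(\zeta)=-1,\quad\ep(c_j)=1,\qquad\theta(\zeta)=1,\quad\theta(c_j)=-1 .
$$
Let $\Xi^-=\{\ep=-1\}$. For $\xi\in\Xi^-$ the entry $\xi_j$ has order $2^{j+3}$.

We now choose a finite set $\Sigma$ of finite places. To each $w\in\Sigma$ we attach an orthogonal basis of $\D_w^{n+1}$, a map $s_w:\Xi\to\bG(F_w)$, and a finite set $B_w\subset\bG(F_w)$ with a sign $\theta$. Except in type (e) below, we specify a character $z$ of $\Xi$ and put
$$
s_w(\xi)=\begin{cases}\diag\bigl(z(\xi),\,z(\xi)^{-1},\,\xi_1,\dots,\xi_r\bigr)&\text{in case }\C,\\
\diag\bigl(z(\xi),\,\ep(\xi)z(\xi)^{-1},\,\xi_1,\dots,\xi_r\bigr)&\text{in case }\Hq.\end{cases}
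$$
The places, all distinct, are of the following types.
\begin{enumerate}
\item[(a)] Places with $z(\xi)=\xi_1^2$ and $B_w=\{1\}$. These are all the places of $\Sigma$ not listed below. At least one of them is odd and inert in $E$.
\item[(b)] For each $j\le r+1$, one odd inert place, other than $w_1,w_2$, with $z(\xi)=\xi_j^3$ and $B_w=\{1\}$.
\item[(c)] In case $\C$, for each $j\le r$, one odd inert place with $z(\xi)=\ep(\xi)\xi_j$ and $B_w=\{1,b\}$, $\theta(b)=-1$. The matrix $b$ changes the sign of the first basis vector and of the one carrying $\xi_j$. We choose the basis so that the ratio of the values of $\Phi$ on these two vectors is not a norm.
\item[(d)] In case $\Hq$, the place $w_1$, with $z(\xi)=\xi_1^2$. The set $B_w$ consists of all $\diag(1,1,y_1,\dots,y_r)$ with $y_j\in\langle\zeta_j^2\rangle$, and $\theta=1$ on it.
\item[(e)] In case $\Hq$, the place $w_0$. Identify the norm one group of $\D_w$ with $\SL_2(F_w)$ and write $\nu(x)=\left(\begin{smallmatrix}1&2^{e-1}x\\0&1\end{smallmatrix}\right)$, where $e$ is a large integer. Put $s_w(\xi)=\diag(\nu(1),-\nu(1),\xi_1,\dots,\xi_r)$ for $\xi\in\Xi^-$, and $s_w(\xi)=\diag(1,1,\xi_1,\dots,\xi_r)$ otherwise. Let $B_w=\{1,b\}$ with $b=\diag(\nu(\varpi),1,\dots,1)$ and $\theta(b)=-1$.
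\end{enumerate}

We require $\Sigma$ to contain $w_0$, the finite places where $\D$ ramifies, and those where $\alpha$ is not a unit. For a finite place $v\notin\Sigma$, let $J_v$ be the stabilizer of $\cO_{\D,v}^{n+1}$, where $\cO_\D\supset\cO_E$ is a maximal order. In case $\Hq$, whenever $\D_v$ is split we regard $\bG(F_v)$ as the group of a symplectic space over $F_v$, by Morita equivalence. In both cases $J_v$ is then the stabilizer of a self-dual lattice. By adding places of type (a) we also arrange the following.
\begin{itemize}
\item In case $\C$, the groups $E^1$, $\prod_{w\in\Sigma}E_w^1$ and $\prod_{v\notin\Sigma}\det J_v$ generate the finite ideles of norm one. This is possible because class numbers are finite.
\item In case $\Hq$, each of the finitely many quadratic extensions of $F$ unramified at all odd finite places is inert at some odd place of $\Sigma$.
\end{itemize}

For $w\in\Sigma$ let $H_w$ be the diagonal subgroup $(E_w^1)^{n+1}$, except in type (e), where $H_w=\SL_2(F_w)^2\times(E^1_w)^r$. For $\xi\in\Xi^-$ and $s\in s_w(\xi)B_w$, put $s^0=s$, except in type (e), where $s^0=\diag(1,-1,\xi_1,\dots,\xi_r)$. The orders of the entries show that $s$ has distinct eigenvalues in types (a)--(d). In all types the centralizer of $s^0$ is $H_w$.

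Let $\fL'_w\subset\operatorname{Lie}H_w$ be the direct sum of copies of $i\cO_w$ and, in type (e), of $\mathfrak{sl}_2(\cO_w)$. In the orthogonal complement of $\operatorname{Lie}H_w$ choose a lattice $\fL_w''$ stable under the finite group of central elements of $H_w$ of finite order. With $p_w$ the residue characteristic, put
$$
U_w=\exp\bigl(p_w^e(\fL'_w\oplus\fL''_w)\bigr).
$$
For large $e$ this is a torsion free open pro-$p_w$ subgroup, normalized by $s_w(\Xi)$ and $B_w$. Modulo $U_w$, the set $B_w$ is a group and $(\xi,b)\mapsto s_w(\xi)b$ is a homomorphism. The group $U_w\cap H_w$ is a product of copies of a group $U_w^1\subset E_w^1$ and, in type (e), of two copies of the principal congruence subgroup $U'\subset\SL_2(\cO_w)$ of level $2^e$.

Define the compact open subgroup
$$
J=\coprod_{\xi\in\Xi}\ \prod_{w\in\Sigma}s_w(\xi)B_wU_w\times\prod_{v\notin\Sigma}J_v\ \subset\ \bG(\A_f),
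$$
and let $\G=\bG(F)\cap J$. The places of type (b) determine $\xi$, so there is a homomorphism $J\to\Xi\times\prod_w B_w$. We use it to view $\ep(\xi)$ and $\theta(\xi)\prod_w\theta(b_w)$ as characters $\ep$ and $\theta$ of $\G$.

\begin{lemma}
The group $\G$ is torsion free, hence embeds in $G$ as a lattice, and $\theta\ne1,\ep$ on $\G$.
\end{lemma}

\begin{proof}
Let $\g\in\G$ have prime order and image $\xi\in\Xi$. At a place of type (a) we have $\g\notin U_w$. So $\g^2=1$, all $\xi_j$ are $\pm1$, and some $\xi_j=-1$. At odd places of types (a) and (b), Sylow's theorem shows that $\g$ is conjugate to $s_w(\xi)$. Thus $\g$ has the eigenvalues of both $\diag(1,1,\xi_1,\dots,\xi_r)$ and $\diag(-1,-1,\xi_1,\dots,\xi_r)$, which is absurd. Cocompactness holds because $\bG$ is anisotropic.

The element $b$ of type (c) or (e) lies in the derived group of $\bG$. By strong approximation, it is the image of an element of $\G$. On that element $\ep=1$ and $\theta=-1$.
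\end{proof}

Our lattices are $\G_1=\ker\theta$ and $\G_2=\ker\theta\ep$. For $\xi\in\Xi^-$ let $f_\xi=\prod_v f_{\xi,v}$, where
$$
f_{\xi,w}=\sum_{b\in B_w}\theta(b)\,1_{s_w(\xi)bU_w}\quad(w\in\Sigma),\qquad f_{\xi,v}=1_{J_v}\quad(v\notin\Sigma).
$$
For a polynomial $P$, let $W(\xi,P)=\sum\ell_0(\g)f_\xi(\g)$, summed over the classes of $\G$ with characteristic polynomial $P$. The polynomial determines the length $\ell(P)$, the holonomy $m_P$ and the discriminant $D(P)$. So Lemma~\ref{lem:index2} gives
\begin{equation}\label{eq:diff}
L_{\G_1}(\eta,\ell)-L_{\G_2}(\eta,\ell)=2\sum_{\xi\in\Xi^-}\ \sum_{P:\,\ell(P)=\ell}\theta(\xi)\,W(\xi,P)\,\frac{\tr\eta(m_P)}{D(P)} .
\end{equation}
Because of the places of type (a), only separable $P$ contribute.

\subsection{Orbital integrals}
Let $\g\in\bG(F)$ be hyperbolic at $v_0$, with separable characteristic polynomial $P$ and centralizer $T$. The adjoint involution of $\cA=Z[\g]$ is positive at the definite places. Hence $\cA=\prod E_k$ is a product of fields stable under it, one for each irreducible factor of $P$. Each $E_k$ is quadratic over its fixed field $F_k$; in case $\Hq$ this is because $\pm1$ cannot be a simple root of $P$. Put $\cA_0=\prod F_k$.

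For $a\in\cA_0^\times$ let $\Phi_a(x,y)=\Phi(ax,y)$. If $\Phi_a\simeq\Phi$, an isometry carries $\g$ to an element $\g_a$ of $\bG$, whose centralizer is identified with $T$. By the Skolem-Noether theorem, the conjugacy classes with characteristic polynomial $P$ correspond in this way to the $a\in\cA_0^\times/N\cA^\times$ with $\Phi_a\simeq\Phi$. This holds over $F$ and over each $F_v$.

For a monic divisor $Q$ of $P$, let $\kappa_Q$ be the product of the norm characters of $E_k/F_k$, over the factors $k$ of $Q$ and the places of $F_k$ above $v$. We also write $\kappa_Q(\g_a)=\kappa_Q(a)$. With $O_\delta$ denoting the orbital integral at $\delta$, put
$$
O_v^Q(\g,\xi)=\sum_a\kappa_Q(a)\,O_{\g_a}(f_{\xi,v}).
$$
In case $\C$, $\kappa_Q(a)$ is the value of $\omega_v$ on the ratio of the discriminants of $\Phi_a$ and $\Phi$ on $\ker Q(\g)$. Hence $O_v^Q=O_v^{P/Q}$ in that case.

The next lemma is the first step in the stabilization of the trace formula (see \cite{LL}, \cite{Ko}).

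\begin{lemma}\label{lem:count}
We have $W(\xi,P)=C_T\sum_{Q\mid P}\prod_{v<\infty}O_v^Q(\g,\xi)$, where $C_T>0$ depends only on $T$, $J$ and the Haar measures.
\end{lemma}

\begin{proof}
We may assume that at every finite place $P$ is the characteristic polynomial of an element in the support of $f_{\xi,v}$, since otherwise both sides vanish. Let $\delta\in\bG(F)$ have characteristic polynomial $P$, and identify its centralizer with $T$. By strong approximation, $G'=\bG(F)J$ equals $\bG(\A_f)$ in case $\Hq$, and is the finite index subgroup $\det^{-1}(E^1\det J)$ in case $\C$. In the latter case $P$ splits over $E_w$ for $w\in\Sigma$, so $\det T(F_w)=E^1_w$. By the choice of $\Sigma$ we get $T(\A_f)G'=\bG(\A_f)$ in both cases.

The group $T_\infty=T(F\otimes\R)$ is the product of $\R$ and a compact group. Give it the measure induced by translation length, and give $J$ mass one. Then $\ell_0(g^{-1}\delta g)$ is the covolume of $T(F)\cap gJg^{-1}$ in $T_\infty$. So the $\G$-classes in the $\bG(F)$-class of $\delta$ contribute
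$$
\int_{T(F)\ba(T_\infty\times G')}f_\xi(g^{-1}\delta g)\,dt\,dg=\frac{\vol(T(F)\ba T(\A))}{[\bG(\A_f):G']}\prod_{v<\infty}O_\delta(f_{\xi,v}).
$$

At each real place there is just one class with characteristic polynomial $P$. At almost every finite place only the class of $\g$ meets $J_v$, and its orbital integral is $1$. By class field theory and the Hasse principle, a family $(a_v)$ of local classes, almost all trivial, comes from a global class if and only if $\prod_v\kappa_Q(a_v)=1$ for all $Q$. That class is unique by the Hasse norm theorem. Averaging over $Q$ to detect this condition gives the formula.
\end{proof}

At the places of $\Sigma$ we use an explicit form of Harish-Chandra's descent.

\begin{lemma}\label{lem:descent}
Let $e$ be large, $w\in\Sigma$, $\xi\in\Xi^-$ and $s\in s_w(\xi)B_w$. Every element of $sU_w$ is conjugate to one of $s(U_w\cap H_w)$. For regular semisimple $\delta\in\bG(F_w)$,
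$$
O_\delta(1_{sU_w})=C_w\sum_yO^{H_w}_y\bigl(1_{s(U_w\cap H_w)}\bigr),
$$
where $y$ runs over the $H_w$-classes in the class of $\delta$, and $C_w>0$ does not depend on $\delta$, $s$ or $\xi$.
\end{lemma}

\begin{proof}
Write $s=s^0\exp(p_w^eY)$, with $Y\in\operatorname{Lie}H_w$ independent of $e$. The operator $R=\Ad(s^0)^{-1}-1$ is invertible on the complement of $\operatorname{Lie}H_w$. Let $Y'\in\fL_w'$ and $Y''\in\fL_w''$. The conjugate of $s^0\exp(p_w^e(Y+Y'))$ by $\exp(p_w^eR^{-1}Y'')$ is
$$
s^0\exp\bigl(p_w^e(Y+Y'+Y''+\Psi_e(Y',Y''))\bigr).
$$
By the Campbell-Hausdorff formula, the values and the Lipschitz constant of $\Psi_e$ tend to $0$ as $e\to\infty$. For large $e$ we thus obtain a bijection $s(U_w\cap H_w)\times\fL''_w\to sU_w$ that preserves normalized Haar measures.

Consequently every class function has the same mean on $sU_w$ and on $s(U_w\cap H_w)$. The Weyl integration formulas for $\bG(F_w)$ and $H_w$ now give the identity, with $C_w=\vol(U_w)\vol(U_w\cap H_w)^{-1}|\det R|_w^{-1}$. The determinant is a product of numbers $\mu-1$, with $\mu\neq1$ a root of unity of $2$-power order. It is a unit if $w$ is odd. At $w_0$, which has type (a) or (e), the orders of the $\mu$ do not depend on $\xi$.
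\end{proof}

In types (a)--(d) it follows that, up to a positive factor independent of $\xi$,
\begin{equation}\label{eq:toral}
O_w^Q(\g,\xi)=\sum_{b\in B_w}\theta(b)\,\kappa_Q(y_b).
\end{equation}
Here $y_b$ is the unique element of $s_w(\xi)b(U_w\cap H_w)$ with characteristic polynomial $P$, and the term is omitted if there is none. We say that the elements of $\mu U^1_w$ are \emph{near} $\mu$. Since $U_w^1$ is torsion free, a root of unity near another root of unity is equal to it.

In type (e), the integral vanishes unless $P$ has over $F_w$ a factor $P^+$ close to $(x-1)^2$, a factor $P^-$ close to $(x+1)^2$, and further roots near the $\xi_j^{\pm1}$. Conjugation by $\diag(1+\varpi,1)$ takes $\nu(1)U'$ to $\nu(1+\varpi)U'$, and it changes the invariant $a$ of that block by $1+\varpi$. Hence, up to a nonzero factor,
\begin{equation}\label{eq:dyadic}
O_{w_0}^Q(\g,\xi)=\bigl(1-\kappa^+(1+\varpi)\bigr)\,I^+I^- .
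\end{equation}
Here $\kappa^\pm$ is the component of $\kappa_Q$ at the factor $P^\pm$. The number $I^\pm$ is the $\kappa^\pm$-weighted sum of the orbital integrals of $1_{\pm\nu(1)U'}$ over the classes of $\SL_2(F_w)$ with characteristic polynomial $P^\pm$.

The roots of unity are discrete in $\overline F_{w_0}$. We may therefore take $e$ so large that the following holds. A root of $P^\pm$ can be a root of unity only if it is $\pm1$, and the product of a root of $P^+$ and a root of $P^-$ can be one only if it is $-1$.

\subsection{The weights}
For $\xi\in\Xi^-$ put $P_\xi=\prod_{j\le r}(x-\xi_j)$ in case $\C$, and $P_\xi=\prod_{j\le r}(x-\xi_j)(x-\xi_j^{-1})$ in case $\Hq$. Call $P_1\in\cO_F[x]$ \emph{admissible} if it is irreducible over $Z$, has its roots off the unit circle at $v_0$, and has the form
$$
x^2-tx+1\quad(\text{case }\C),\qquad x^4+\beta x^2+1\quad(\text{case }\Hq).
$$

\begin{lemma}\label{lem:support}
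If $\prod_vO^Q_v(\g,\xi)\neq0$, then $P=P_1P_\xi$ with $P_1$ admissible. Moreover $Q=P_1$ or, in case $\C$ only, $Q=P_\xi$.
\end{lemma}

\begin{proof}
The polynomial $P$ is integral, since at each finite place it comes from a compact group. At the infinite places its roots have absolute value one, except for two (case $\C$) or four (case $\Hq$) roots at $v_0$. The roots of each irreducible factor are stable under $x\mapsto1/\bar x$, and in case $\Hq$ also under $x\mapsto\bar x$. So the exceptional roots belong to a single irreducible factor $P_1$. By Kronecker's theorem, the roots of $P/P_1$ are roots of unity.

\emph{Case $\C$.} Replacing $Q$ by $P/Q$, we may assume that $P_1\mid Q$. Consider the $j$-th place of type (c). The two elements in \eqref{eq:toral} differ by the exchange of the roots near $-\xi_j$ and near $\xi_j$. This exchange alters the norm classes of exactly these two eigenlines. As $\theta(b)=-1$, exactly one of the two roots must be a root of $Q$. The other is a root of $P/Q$, hence a root of unity, hence equal to $\pm\xi_j$. An inert place of type (a) shows that $-\xi_j$ is not a root of $P$. Thus $P_\xi$ divides $P/Q$, and comparing degrees gives $Q=P_1=P/P_\xi$.

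The integer $P_1(0)$ has absolute value one at all infinite places, so it is a root of unity. It is near $1$ at a place of type (a), so it is $1$. The symmetry $x\mapsto1/\bar x$ now gives $t\in F$.

\emph{Case $\Hq$.} By \eqref{eq:dyadic} we have $Q\neq1$. By the choice of $e$, and since $P(\pm1)\neq0$, the roots of $P/P_1$ are among the $\xi_j^{\pm1}$.

At $w=w_1$, the set $s_w(\xi)B_w(U_w\cap H_w)$ is stable under inversion of any one of the last $r$ entries. This inversion is conjugation by an element $\mathbf j\in\D_w^\times$ that induces the nontrivial automorphism of $E_w$. It changes the invariant $a$ of that eigenline by the reduced norm $-\mathbf j^2$. This is not a norm from $E_w$, because $\D_w$ is a division algebra and $-1$ is a norm. So \eqref{eq:toral} vanishes if one of the last $r$ entries is a root of $Q$. Therefore the roots of $Q$ are among the four near $\pm\xi_1^{\pm2}$. None of these is a $\xi_j^{\pm1}$, so $Q=P_1$ has degree four and $P=P_1P_\xi$.

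Let $\mu_1^{\pm1},\mu_2^{\pm1}$ be the roots of $P_1$, and put
$$
d=P_1(1)P_1(-1)=(\mu_1-\mu_1^{-1})^2(\mu_2-\mu_2^{-1})^2 .
$$
The field $F(\mu_1)$ is obtained from $F(\mu_1+\mu_1^{-1})$ by adjoining a square root of an element whose norm to $F$ is $d$. Hence, in terms of Hilbert symbols,
\begin{equation}\label{eq:scalar}
\kappa_{P_1}(u)=(u,d)_v\qquad(u\in F_v^\times).
\end{equation}
For $v\notin\Sigma$, multiplying $a$ by a unit $u$ does not change the self-dual lattices of $\Phi_a$, nor the orbital integral. So $(u,d)_v=1$ for all units $u$, and $F(\sqrt d)$ is unramified at $v$. At odd $w\in\Sigma$ we have $\mu_1,\mu_2\in E_w^1$, so $d$ is a square in $F_w$. By the choice of $\Sigma$, it is a square in $F$.

The numbers $\mu_1\mu_2+(\mu_1\mu_2)^{-1}$ and $\mu_1\mu_2^{-1}+\mu_1^{-1}\mu_2$ have their sum in $F$, and their difference is $\sqrt d$. So both lie in $\cO_F$. At $v_0$ we may label the roots so that $\mu_1=e^{\ell}\phi$ and $\mu_2=e^{-\ell}\phi$ with $|\phi|=1$. All conjugates of $\phi^2+\phi^{-2}\in\cO_F$ then lie in $[-2,2]$, so $\phi^2=\mu_1\mu_2$ is a root of unity. At $w_0$ it is the product of a root of $P^+$ and a root of $P^-$. Thus $\phi^2=-1$, and the roots of $P_1$ are $\pm ie^{\pm\ell}$.
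\end{proof}

For admissible $P_1$ we abbreviate $W(\xi,P_1P_\xi)$ to $W_{P_1}(\xi)$, and $\kappa_{P_1}$ to $\kappa$. Suppose that $\g\in\bG(F)$ has characteristic polynomial $P_1P_\xi$. We then write $\cA=E_1\times E^r$ and $\g=(\g_1,\xi_1,\dots,\xi_r)$. By Lemmas~\ref{lem:count} and~\ref{lem:support},
\begin{equation}\label{eq:product}
W_{P_1}(\xi)=C_T'\prod_{v<\infty}O^{P_1}_v(\g,\xi),
\end{equation}
where $C'_T=2C_T$ in case $\C$ and $C_T'=C_T$ in case $\Hq$.

Put $\iota(x)=x^{-1}$ in case $\C$ and $\iota(x)=-x$ in case $\Hq$. This map permutes the roots of every admissible polynomial.

\begin{lemma}\label{lem:symmetry}
Let $j\le h$, or let $j=r+1$ in case $\Hq$. Let $\xi'$ be obtained from $\xi\in\Xi^-$ by replacing $\xi_j$ with $\iota(\xi_j)$. Then $\xi'\in\Xi^-$, and $W_{P_1}(\xi')=W_{P_1}(\xi)$ for every admissible $P_1$. Furthermore $\theta(\xi')=-\theta(\xi)$ if $j\le h$, and $\theta(\xi')=\theta(\xi)$ if $j=r+1$.
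\end{lemma}

\begin{proof}
The quotient $\xi'/\xi$ is an odd power of $c_j$ if $j\le h$, and it is $\zeta^{2^{r+3}}$ if $j=r+1$. This leaves only the equality of weights. If one of $P_1P_\xi$ and $P_1P_{\xi'}$ occurs in $\bG(F)$, then both do, for the elements $\g=(\g_1,\xi_1,\dots,\xi_r)$ and $\g'=(\g_1,\xi_1',\dots,\xi'_r)$ of the same torus. So it suffices to compare the local factors in \eqref{eq:product}.

We first note the following fact. It holds at every finite place in case $\C$, and wherever $\D$ splits in case $\Hq$.
\begin{itemize}
\item[$(*)$] Replacing $\g_1$ by $\iota(\g_1)$ permutes the local classes with a given characteristic polynomial $P_1P_\xi$, and preserves the value of $\kappa$.
\end{itemize}
Indeed, $\g_1\mapsto\iota(\g_1)$ extends to an automorphism $x\mapsto x^\iota$ of $E_1$, which preserves $F_1$ and $\kappa$. The $P_1$-part of the hermitian or symplectic space can be written as $E_{1,v}$ with the form $\operatorname{Tr}(a\bar xy)$, respectively $\operatorname{Tr}(a(\g_1-\g_1^{-1})\bar xy)$, where $a\in F_{1,v}^\times$. The replacement changes $a$ into $a^\iota$, respectively $-a^\iota$. In case $\Hq$ we have $\kappa(-1)=1$ by \eqref{eq:scalar}, since $d=P_1(1)^2$. This proves $(*)$. The induced automorphism of $T$ has order two, so it also preserves Haar measures.

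Let $w\in\Sigma$. Take the elements of $s_w(\xi)B_w(U_w\cap H_w)$ with characteristic polynomial $P_1P_\xi$. If $j\le r$, apply $\iota$ to the eigenvalue $\xi_j$; this turns the class of $\g_a$ into that of $\g'_a$. If $z(\xi')\ne z(\xi)$, then $z(\xi')=\iota(z(\xi))$, and we also apply $\iota$ to the roots of $P_1$. In case $\Hq$ this second step occurs only in type (b), so $(*)$ is available. We obtain precisely the corresponding elements for $\xi'$, with the same values of $\theta(b)$ and $\kappa$. In type (e) the two $\SL_2$-components are unchanged. By Lemma~\ref{lem:descent} the factors at $w$ agree.

Let $v\notin\Sigma$. We may assume $j\le h$, since otherwise $\g'=\g$. Let $\cO$ be the ring of integers of $Z_v$. The integral $O_{\g_a}(1_{J_v})$ depends on $\g$ only through the order $\cO[\g]\subset\cA_v$. Note that $P_\xi$ and $P_{\xi'}$ are separable modulo $v$, and that $P_1(\xi_j)$ and $P_1(\xi_j')$ are unit multiples of one element of $\cO_F$.

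If this element is a unit at $v$, the $j$-th factor $\cO_{E_v}$ splits off from both $\cO[\g]$ and $\cO[\g']$, and the two orders are equal. If not, the roots of $P_1$ modulo $v$ are $\xi_j^{\pm1}$ in case $\C$, and $\pm\xi_j^{\pm1}$ in case $\Hq$. Then all the other factors $\cO_{E_v}$ split off. What remains of $\cO[\g']$ is generated by $(\g_1,\iota(\xi_j))$. It is equally generated by the inverse, respectively the negative, of this unit, which is $(\iota(\g_1),\xi_j)$. Thus $\cO[\g']=\cO[(\iota(\g_1),\xi_1,\dots,\xi_r)]$, and the factors at $v$ agree by $(*)$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
There is an admissible $P_1$ with $W_{P_1}(\zeta)\neq0$.
\end{lemma}

\begin{proof}
Put $\phi=1$ in case $\C$ and $\phi=i$ in case $\Hq$. For $w\in\Sigma$ not of type (e), put $z_w=z(\zeta)$. In type (e), the coset $\nu(1)U'$ contains a matrix $\nu(1)\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ of trace $2-4^k$, with $k$ large. Its discriminant is $-1$ times a square, so it has an eigenvalue $z_w\in E^1_w$ other than $\pm1$.

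Apply strong approximation to the special unitary group of $\langle-\alpha,1\rangle$ over $E$. It gives an element $g$, integral outside $\Sigma$, as close as we wish to $\diag(z_w/\phi,\phi/z_w)$ at every $w\in\Sigma$. Let $t=\tr g\in\cO_F$ and
$$
\g=\diag(\phi g,\zeta_1,\dots,\zeta_r)\in\bG(F),
$$
with characteristic polynomial $P_1P_\zeta$. At each $w\in\Sigma$ this is the characteristic polynomial of an element of $s_w(\zeta)(U_w\cap H_w)$. The roots of $P_1$ are not roots of unity, for they would have order $8$ by type (a) and a larger order by type (b). So $\g$ is hyperbolic at $v_0$ and $P_1$ is admissible. We show that no factor in \eqref{eq:product} vanishes.

In types (a) and (b), the sum \eqref{eq:toral} has a single term. In type (c) it has two equal terms, because exactly one of the exchanged roots belongs to $P_1$. In type (d) its terms are equal, because the $y_b$ differ only in their last $r$ entries. In type (e) we have $\kappa^\pm=\omega_{w_0}$, so the first factor in \eqref{eq:dyadic} is $2$ by \eqref{eq:omega}. The two classes of $\SL_2(F_{w_0})$ with characteristic polynomial $P^\pm$ are distinguished by the value of $\omega_{w_0}$ on the upper right entry. By \eqref{eq:omega} this value is constant on $\pm\nu(1)U'$. Hence exactly one class contributes to $I^\pm$, and $I^\pm\ne0$.

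Let $v\notin\Sigma$. Any two self-dual lattices of the given rank are isometric. So $O_v^{P_1}$ is a sum, with positive weights, of the signs $\kappa(a)$ over the $T(F_v)$-orbits of pairs $(a,\Lambda)$, where $\Lambda$ is $\g$-stable and self-dual for $\Phi_a$. There is such a pair with $a=1$, as $\g\in J_v$. We have $E_1=E[g]$ and $F_1=F[i(g-g^{-1})]\simeq F(\sqrt{4-t^2})$. Thus $\kappa(a)=\omega_v(N_{F_1/F}\,a_1)$, where $a_1$ is the first component of $a$. If $v$ splits in $E$, then $\kappa=1$ and we are done. If $v$ is inert, there are three possibilities.

\emph{$t\equiv\pm2$ modulo $v$.} Then $P_1$ and $P_\zeta$ are coprime modulo $v$, so $\Lambda$ splits accordingly. Its $P_1$-part is an $\cO_{E_v}$-module; in case $\Hq$ this is because $\pm i$ is a limit of powers of $ig$. This part is thus a self-dual hermitian lattice of rank two, and its discriminant is a norm. Passing from $\Phi$ to $\Phi_a$ multiplies that discriminant by $N_{F_1/F}\,a_1$. Hence $\kappa(a)=1$ for every pair.

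\emph{$t^2-4$ is a unit and a square.} Then $F_{1,v}\simeq E_v$, so $\kappa=1$.

\emph{$t^2-4$ is a unit and not a square.} Then $\cA_v=E_v^{n+1}$ and $T(F_v)=(E_v^1)^{n+1}$ is compact. The set of pairs is finite, and $O_v^{P_1}$ is a positive multiple of $\sum_{(a,\Lambda)}\kappa(a)$. The $2$-group $\langle i\rangle^{n+1}\subset T(F_v)$ acts on this set. As $v$ is odd, its fixed points are the pairs in which $\Lambda$ is an $\cO_{E_v}^{n+1}$-module. On each eigenline, exactly one of the two classes of forms has a self-dual $\cO_{E_v}$-lattice, and that lattice is unique. So there is exactly one fixed point. The number of pairs is therefore odd, and the sum of the signs is not zero.
\end{proof}

\subsection{Comparison of the spectra}
By Lemmas~\ref{lem:count} and~\ref{lem:support}, the only polynomials in \eqref{eq:diff} are the $P_1P_\xi$ with $P_1$ admissible.

\begin{proof}[Proof of Theorem~\ref{thm:complex} \textup{(iii)}]
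The polynomial $(x^2-tx+1)P_\xi$ has length given by $|t|=2\cosh\ell$, and holonomy $\operatorname{sign}(t)\diag(\xi_1,\dots,\xi_r)\in\operatorname U(r)$. Let $\xi'$ be obtained by inverting $\xi_1$. The holonomies for $\xi$ and $\xi'$ are conjugate in $\operatorname O(\fv)$, by complex conjugation of the first coordinate. So they have the same $D$ and, by \eqref{eq:primitive}, the same trace in each $\eta_k$. By Lemma~\ref{lem:symmetry} their terms in \eqref{eq:diff} cancel for $\eta=\eta_k$. Lemma~\ref{lem:complex} and Theorem~\ref{thm:general}~(i) show that the quotients are isospectral in all degrees.

Now take $P_1=x^2-tx+1$ from Lemma~\ref{lem:nonzero}, and let $\ell$ be its length. We list the terms of \eqref{eq:diff} at this length. Suppose that $x^2+tx+1$ contributes together with some $\xi$. The first place of type (b) gives $\xi_1^3=-\zeta_1^{\pm3}$, hence $\xi_1^2=\zeta_1^{\pm2}$. An inert place of type (a) gives $\xi_1^2=-\zeta_1^{\pm2}$. These are incompatible, as $\zeta_1$ has order $16$.

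If $W_{P_1}(\xi)\neq0$, the places of type (b) give $\xi_1=\zeta_1^{\pm1}$ and $\xi_{r+1}=\zeta_{r+1}^{\pm1}$. Thus $\xi$ is one of $\zeta^{\pm1}$, $(\zeta')^{\pm1}$. The four weights are equal, by Lemma~\ref{lem:symmetry} and the bijection $\g\mapsto\g^{-1}$. For $\eta=\sigma_{2,0}$, the difference \eqref{eq:diff} is therefore a nonzero multiple of
$$
\operatorname{Re}\Bigl((\zeta_1-\zeta_1^{-1})\sum_{j=2}^r\zeta_j\Bigr)=-2\operatorname{Im}\zeta_1\sum_{j=2}^r\operatorname{Im}\zeta_j\neq0 .
$$
Since $\sigma_{2,0}\subset\tau_q|_M$ for $2\le q\le2n-2$, the lattices are not $\tau_q$-equivalent, by Theorem~\ref{thm:general}~(ii). Finally, the forms of type $(2,0)$ restrict to $\sigma_{2,0}\oplus\sigma_{1,0}$, and the two summands have different Casimir eigenvalues. The last assertion follows from Theorem~\ref{thm:general}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quat} \textup{(ii)}]
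Here the length determines $P_1$, and the holonomy of $P_1P_\xi$ is $m(\xi)=(\diag(\xi_1,\dots,\xi_r),i)$. Let $\Xi_0=\langle c_1,\dots,c_h\rangle$. Right multiplication of the $j$-th coordinate of $\fv=\Hq^r$ by a unit quaternion anticommuting with $i$ conjugates $m(\xi)$ to $m(\xi c_j)$ in $\operatorname O(\fv)$. The action on $\fz$ does not depend on $\xi$. So $D$ is constant on the cosets of $\Xi_0$, and so is $W_{P_1}$ by Lemma~\ref{lem:symmetry}. Thus \eqref{eq:diff} is a combination, with coefficients independent of $\eta$, of the sums
$$
\langle\eta\rangle_\xi=\sum_{c\in\Xi_0}\theta(c)\tr\eta(m(\xi c)).
$$
The same conjugation shows that $\langle\ext^p\fv_\C\rangle_\xi=0$.

Let $\sigma=V_\lambda\otimes S^k\subset\tau_q|_M$ with $q\le p$, and suppose that $\langle\sigma\rangle_\xi\ne0$. Then $V_\lambda$ has a weight whose first $h=p-1$ coordinates are odd, so $|\lambda|\ge p-1$. Also $\tr S^k(i)\neq0$, so $k$ and $|\lambda|$ are even. As $p$ is even, $|\lambda|=q=p$. This proves $\tau_q$-equivalence for $q<p$. By Lemma~\ref{lem:quat}, it also shows that each $\langle\tau_p^c\rangle_\xi$ is either $0$ or $\langle\ext^p\fv_\C\rangle_\xi$, which is $0$ as well. Hence the quotients are $p$-isospectral.

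Finally, let $\eta=\ext^pV\otimes S^p\subset\tau_p|_M$ and take $P_1$ from Lemma~\ref{lem:nonzero}. If $W_{P_1}(\xi)\ne0$, the last place of type (b) gives $\xi_{r+1}=\pm\zeta_{r+1}^{\pm1}$. This leaves four cosets of $\Xi_0$. They are represented by $\zeta^{\pm1}$ and by the same elements with the last entry negated. These representatives have $\theta=1$ and conjugate holonomies. They have the same weight, by Lemma~\ref{lem:symmetry} with $j=r+1$ and the bijection $\g\mapsto\g^{-1}$. So at the length of $P_1$ the difference \eqref{eq:diff} is a nonzero multiple of $\langle\eta\rangle_\zeta$.

Put $t_j=\zeta_j+\zeta_j^{-1}>0$. The traces of $\diag(\zeta_1,\dots,\zeta_r)$ on the exterior powers of $V$ are the coefficients of $\prod_{j\le r}(1+t_jx+x^2)$, and $\tr S^p(i)=\pm1$. Therefore
$$
\langle\eta\rangle_\zeta=\pm2^h\,t_1\cdots t_h\,(t_{h+1}+\dots+t_r)\neq0 .
$$
By Theorem~\ref{thm:general}~(ii), the lattices are not $\tau_p$-equivalent.
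\end{proof}

\begin{thebibliography}{LMR}

\bibitem[BP]{BP} A. Bartel, A. Page, \emph{Vign\'eras orbifolds: isospectrality, regulators, and torsion homology}, arXiv:2407.07240.

\bibitem[BMS]{BMS} C. Bhagwat, K. Mondal, G. Sachdeva, \emph{On infinitesimal $\tau$-isospectrality of locally symmetric spaces}, arXiv:2405.09847.

\bibitem[CP]{CP} G. Carron, E. Pedon, \emph{On the differential form spectrum of hyperbolic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 705--747.

\bibitem[Ga]{Ga} R. Gangolli, \emph{The length spectra of some compact manifolds of negative curvature}, J. Differential Geom. \textbf{12} (1977), 403--424.

\bibitem[GR]{GR} C. S. Gordon, J. P. Rossetti, \emph{Boundary volume and length spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't reveal}, Ann. Inst. Fourier \textbf{53} (2003), 2297--2314.

\bibitem[Ke]{Ke} D. Kelmer, \emph{A refinement of strong multiplicity one for spectra of hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5925--5961.

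\bibitem[Ko]{Ko} R. E. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem[LL]{LL} J.-P. Labesse, R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem[LM]{LM} E. A. Lauret, R. J. Miatello, \emph{Strong representation equivalence for compact symmetric spaces of real rank one}, Pacific J. Math. \textbf{314} (2021), 333--373.

\bibitem[LMR]{LMR} E. A. Lauret, R. J. Miatello, J. P. Rossetti, \emph{Representation equivalence and $p$-spectrum of constant curvature space forms}, J. Geom. Anal. \textbf{25} (2015), 564--591.

\bibitem[Pe]{Pe} H. Pesce, \emph{Repr\'esentations relativement \'equivalentes et vari\'et\'es riemanniennes isospectrales}, Comment. Math. Helv. \textbf{71} (1996), 243--268.

\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

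\bibitem[Ra]{Ra} C. S. Rajan, \emph{On isospectral arithmetical spaces}, Amer. J. Math. \textbf{129} (2007), 791--806.

\bibitem[Sc]{Sc} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem[Wa]{Wa} N. R. Wallach, \emph{On the Selberg trace formula in the case of compact quotient}, Bull. Amer. Math. Soc. \textbf{82} (1976), 171--195.

\end{thebibliography}

\end{document}
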